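\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath,indentfirst,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[4]
\def\e{\varepsilon}
\def\N{\mathcal N}
\def\D{\mathcal D}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\LL{\mathcal L}
\def\RR{\mathcal R}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Infinite-Time Blowup and Critical Mass in a Planar Keller--Segel Type Model with Rapidly Decaying Motilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Neumann problem for $u_t=\Delta(\gamma(v)u)$, $\e v_t-\Delta v+v=u$ in a smooth bounded planar domain, with $\e\geq0$ and a decreasing motility $\gamma$. Fujie and Jiang proved that all solutions are bounded if $\gamma$ decays more slowly than every exponential, and they left open what happens if it decays faster. For a class of such motilities, including $e^{-(1+s)^\beta}$ for every $\beta>1$, we show that in every domain and for every positive mass an open set of initial data leads to blowup in infinite time. The whole mass collapses to one point, and we determine the rate and the profile of $v$. We also prove that the critical mass is exactly $4\pi/\chi$ whenever $-\gamma'/\gamma\to\chi\in(0,\infty)$. No symmetry is assumed, and no Lyapunov functional is known in this generality. The first result is obtained by comparing the solution, scale by scale, with a contracting bubble in Hele-Shaw flow. The second relies on an almost monotone functional.
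\end{abstract}

\section{Introduction}
This paper deals with unbounded solutions of the initial boundary value problem
\begin{equation}\label{chemo}
\begin{cases}
u_t=\Delta(\gamma(v)u),&x\in\Omega,\ t>0,\\
\e v_t-\Delta v+v=u,&x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=0,&x\in\partial\Omega,\ t>0,\\
u(x,0)=u_0(x),\quad \e v(x,0)=\e v_0(x),\quad&x\in\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\mathbb R^2$ is a smooth bounded domain and $\e\geq0$. The unknowns are a cell density $u$ and the concentration $v$ of a signal produced by the cells. The system describes chemotaxis by local sensing \cite{KS}, and it underlies the models of bacterial stripe formation in \cite{Fu,Liu}. The motility $\gamma$ is non-increasing and vanishes at infinity, so cells slow down where they are crowded. The basic question is whether this self-trapping produces a singular aggregate.

It does not do so in finite time. Fujie and Jiang \cite{FJ1,FJ2} showed by a comparison method that classical solutions in two dimensions are global. This was later extended to all dimensions \cite{FS,JL,JLZ} and to non-monotone motilities \cite{JL,XJ}. The behavior for large times depends on the decay of $\gamma$. After the case of negative powers had been treated in \cite{AY,FJ1,FJ2}, it was proved in \cite{FJ3} that all planar solutions are bounded if $\gamma$ decays more slowly than every exponential. If $e^{\chi s}\gamma(s)\to\infty$ for some $\chi>0$, then the solutions of mass less than $4\pi/\chi$ are bounded \cite{FJ3}; see also \cite{JLZ,XJ}.

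Much less is known in the opposite direction. For $\gamma(s)=e^{-\chi s}$ the system has the same Lyapunov functional and the same steady states as the classical Keller--Segel system. This yields unbounded solutions of supercritical mass \cite{BLT,FJ1,FJ2,JW}; see \cite{FS} for higher dimensions and \cite{So} for concentration of mass. To our knowledge, all unbounded solutions known in two dimensions belong to this exact motility. The functional is lost when $\gamma$ is changed, and there is no comparison principle between different motilities. In particular, it was left open in \cite[Section 1]{FJ3} whether solutions stay bounded when $\gamma$ decays faster than exponentially. A faster decay strengthens the attraction, but it also slows down all motion, including the aggregation itself.

In the present work we answer this question and determine the critical mass for general motilities. Throughout, the initial data satisfy
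\begin{equation}\label{ini}
(u_0,v_0)\in C^0(\overline\Omega)\times W^{1,\infty}(\Omega),\qquad u_0\geq0,\quad v_0>0\ \text{ in }\overline\Omega,\qquad M:=\int_\Omega u_0>0.
\end{equation}
We denote by $\mathcal X_M$ the set of these data with mass $M$, with the topology of $C^0\times W^{1,\infty}$. If $\e=0$, then $v_0$ is omitted. As in \cite{FJ3}, we require
\[
\mathrm{(A0)}:\ \gamma\in C^3[0,\infty),\quad\gamma>0,\quad\gamma'\leq0;\qquad\qquad \mathrm{(A1)}:\ \lim_{s\to\infty}\gamma(s)=0,
\]
and we write $\gamma=e^{-g}$. Super-exponential decay will be described by
\[
\mathrm{(B1)}:\ \lim_{s\to\infty}\frac{g'(s)}{(\log s)^m}=\infty\ \text{ for all }m>0;\qquad
\mathrm{(B2)}:\ \limsup_{s\to\infty}\frac{s|g''(s)|}{g'(s)}<\infty.
\]
Our main result is the following.

\begin{theorem}\label{TH1}
Let $\e\geq0$ and suppose that $\gamma$ satisfies $\mathrm{(A0)}$, $\mathrm{(B1)}$ and $\mathrm{(B2)}$. Let $M>0$, $x_0\in\Omega$ and $r>0$ be arbitrary. Then $\mathcal X_M$ contains a non-empty open set of initial data with the following property. There are a point $x_\infty\in\Omega\cap B(x_0,r)$, a function $\lambda(t)>0$ and a constant $C$ such that for all $t\geq0$
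\begin{equation}\label{profile}
\sup_{x\in\Omega}\Big|v(x,t)-\frac M{2\pi}\log\frac1{\lambda(t)+|x-x_\infty|}\Big|
+\int_\Omega u(x,t)\log\Big(1+\frac{|x-x_\infty|}{\lambda(t)}\Big)dx\leq C,
\end{equation}
and $\frac M{2\pi}\log\frac1{\lambda(t)}=(1+o(1))\,g^{-1}(\log t)$ as $t\to\infty$. In particular,
\[
u(\cdot,t)\rightharpoonup M\delta_{x_\infty}\quad\text{as measures},\qquad
\lim_{t\to\infty}\frac{\|v(\cdot,t)\|_{L^\infty(\Omega)}}{g^{-1}(\log t)}=1.
\]
\end{theorem}

\begin{remark}
For $\gamma(s)=e^{-(1+s)^\beta}$ there are thus three regimes. All solutions are bounded if $0<\beta<1$ \cite{FJ3}, and the critical mass is $4\pi$ if $\beta=1$. If $\beta>1$, collapse occurs for every mass, with $\|v(\cdot,t)\|_{L^\infty}\sim(\log t)^{1/\beta}$. This rate does not depend on $M$, $\e$ or $\Omega$.
\end{remark}

Next, we consider motilities that are exponential only in an asymptotic sense, such as $(1+s)^{-a}e^{-\chi s-b\sqrt{1+s}}$ with $a,b\geq0$. No rate of convergence is required.

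\begin{theorem}\label{TH2}
Let $\e\geq0$. Suppose that $\gamma$ satisfies $\mathrm{(A0)}$ and that $g'(s)\to\chi\in(0,\infty)$ as $s\to\infty$. If $4\pi/\chi<M<8\pi/\chi$, then $\mathcal X_M$ contains a non-empty open set of initial data for which $\|u(\cdot,t)\|_{L^\infty}$ and $\|v(\cdot,t)\|_{L^\infty}$ tend to infinity as $t\to\infty$.
\end{theorem}

Let $M_c$ be the infimum of the masses of unbounded solutions, with $M_c=\infty$ if there are none. Combining the two theorems with the boundedness result of \cite{FJ3}, recalled in Theorem \ref{known} below, we obtain the following formula.

\begin{corollary}
Suppose that $\gamma$ satisfies $\mathrm{(A0)}$ and $\mathrm{(A1)}$, and that $\chi=\lim_{s\to\infty}(-\gamma'(s)/\gamma(s))$ exists in $[0,\infty]$. If $\chi=\infty$, suppose also $\mathrm{(B1)}$ and $\mathrm{(B2)}$. Then $M_c=4\pi/\chi$ for every $\e\geq0$ and every smooth bounded planar domain.
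\end{corollary}

\begin{remark}
Only $m=200$ is used in $\mathrm{(B1)}$. We do not treat the case where $g'$ tends to infinity more slowly, nor motilities that violate $\mathrm{(B2)}$, such as doubly exponential ones. Theorem \ref{TH2} says nothing about masses $M\geq8\pi/\chi$.
\end{remark}

We now describe the proofs. Following the idea of \cite{FJ1,FJ2}, we replace $v$ by a potential of $u$. For the Neumann potential $V$ of $u$ one has
\[
V_t=\overline{\gamma(v)u}-\gamma(v)u,
\]
where the bar denotes the mean over $\Omega$. Hence $V$ is the difference of a function of time and a function that increases in time at every point. We show that $v-V$ is bounded, and almost constant on small balls where $V$ is large.

If $g'$ is large, cells near the top of $V$ hardly move. The graph of $V$ has a plateau, which rises while it is eroded from its edge. After a change of time, the plateau evolves approximately like a contracting bubble in Hele-Shaw flow. Such bubbles are described by an obstacle problem, obtained by integration in time \cite{EJ}, and ellipses are self-similar solutions \cite{EE,Ho}. We use this to show that a nearly elliptic plateau of radius $\lambda$ evolves into one of radius $\theta\lambda$, for a fixed small $\theta$. The difficulty is that the eccentricity is a neutral mode, so that its changes must be summable over all steps. The variation of $g'$ during the $j$th step causes an error of order $1/j$, which just fails to be summable. We gain a factor $(\log j)^{-2}$ by showing that this error is confined to the thin edge of the plateau.

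For Theorem \ref{TH2} we use a functional of $V$ that is modeled on the exponential case. We prove that it is increasing, up to an integrable error, once it is large. The reason is that concentrated near-equilibria have mass close to $4\pi/\chi$, so that the dissipation dominates the errors. Quantization of steady states was used for the classical Keller--Segel system in \cite{HW}. This argument gives no information when $g'\to\infty$, because the quantum $4\pi/g'$ then tends to zero.

Section 2 collects notation and known results, and Section 3 contains the estimates of $v-V$. Theorem \ref{TH1} is proved in Section 4 and Theorem \ref{TH2} in Section 5.

\section{Preliminaries}
We begin with the known results on existence and boundedness.

\begin{theorem}[\cite{FJ1,FJ2} and {\cite[Theorem 1.1]{FJ3}}]\label{known}
Assume $\mathrm{(A0)}$, $\mathrm{(A1)}$ and \eqref{ini}. Then \eqref{chemo} has a unique non-negative solution in $C^0(\overline\Omega\times[0,\infty))\cap C^{2,1}(\overline\Omega\times(0,\infty))$, and $\int_\Omega u=M$ for all $t$. The solution is bounded uniformly in time if, for some $\chi>0$, we have $e^{\chi s}\gamma(s)\to\infty$ as $s\to\infty$ and $M<4\pi/\chi$.
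\end{theorem}

We write $\|\cdot\|_q$ for $L^q$ norms, $B_r=B(0,r)$, $d(x)=\dist(x,\partial\Omega)$, and $A=I-\Delta$ with the Neumann condition. Let $G$ be the symmetric Neumann Green function. Thus $-\Delta_xG=\delta_{x'}-1/|\Omega|$, and $\int_\Omega G(x,x')dx$ is a constant, which we choose so that $G\geq0$. We use the classical estimates
\begin{equation}\label{green}
G(x,x')=\frac1{2\pi}\log\frac1{|x-x'|}+\frac1{2\pi}\log\frac1{|x-x'|+d(x)+d(x')}+O(1),\qquad|\nabla_xG|\leq\frac C{|x-x'|}.
\end{equation}
The function $G+\frac1{2\pi}\log|x-x'|$ and its $x$-gradient are bounded when $x$ lies in a compact subset of $\Omega$, uniformly in $x'\in\Omega$. Put $\mathcal Gh=\int_\Omega G(\cdot,x')h(x')dx'$ and
\[
V=\mathcal Gu\geq0,\qquad w=A^{-1}u,\qquad p=\gamma(v)u,\qquad\D=\int_\Omega\gamma(v)u^2.
\]
The norms $\|V\|_4$ and $\|w\|_4$ are bounded by $CM$. The first identity below is the key identity of \cite{FJ1,FJ2}.

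\begin{lemma}
We have $w_t=A^{-1}p-p$ and
\begin{equation}\label{key}
V_t=\bar p-p,\qquad\frac12\frac d{dt}\|\nabla V\|_2^2=M\bar p-\D,\qquad\|\nabla V\|_2^2\leq M\|V\|_\infty.
\end{equation}
\end{lemma}
\begin{proof}
Apply $A^{-1}$ and $\mathcal G$ to $u_t=\Delta p$. Then test $-\Delta V=u-\bar u$ with $V_t$ and with $V$.
\end{proof}

Next, we recall the Krylov--Safonov estimate \cite{KrS} up to the initial time. We use the norm $\|h\|_{C^\alpha}=\sup|h|+[h]_\alpha$.

\begin{lemma}\label{KSlem}
There are absolute constants $\alpha\in(0,1)$ and $C$ with the following property. Let $T\leq1$, and let $\psi\in C^0(\overline{B_{0.7}}\times[0,T])$ be a classical solution of $\psi_\tau=\mathfrak a\Delta\psi$, where $\frac12\leq\mathfrak a(Y,\tau)\leq e^4$. Then
\[
[\psi(\cdot,T)]_{\alpha,B_{0.6}}\leq CK,\qquad K:=\osc\psi+[\psi(\cdot,0)]_{\alpha,B_{0.7}}.
\]
\end{lemma}
Indeed, for $Y_0\in B_{0.65}$ the barriers $CK\varrho^{\alpha-2}(\varrho^2+|Y-Y_0|^2+4e^4\tau)$, $0<\varrho\leq1$, give $|\psi(Y,\tau)-\psi(Y_0,0)|\leq CK(|Y-Y_0|^2+\tau)^{\alpha/2}$. One then applies the interior estimate of \cite{KrS} on cylinders of radius comparable to $\sqrt T$.

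Finally, Section 5 uses the following two results.

\begin{lemma}[\cite{CY,CL}]\label{MT}
{\rm(i)} For $h\in H^1(\Omega)$ we have $\log\int_\Omega e^h\leq\frac1{8\pi}\|\nabla h\|_2^2+\bar h+C(\Omega)$.

{\rm(ii)} If $-\Delta h=e^{\chi h}$ in $\mathbb R^2$ and $\int e^{\chi h}<\infty$, then $\int e^{\chi h}=8\pi/\chi$.
\end{lemma}

\section{Time-independent estimates of $v-V$}
In the rest of the paper $\gamma$ is integrable. If $\e>0$, we consider only initial data with
\begin{equation}\label{prep}
\|v_0-A^{-1}u_0\|_{W^{1,4}(\Omega)}<1.
\end{equation}
This is an open condition, and it holds for $v_0=A^{-1}u_0$. We write
\[
\zeta=v-V=\zeta^0+z,\qquad\zeta^0=w-V=\bar u-\mathcal Gw,\qquad z=v-w,
\]
and $\omega(L)=L\gamma(L)+\int_L^\infty\gamma$. The comparison with a primitive of $\gamma$ in the next proof comes from \cite{FJ2}; see also \cite{JLZ}.

\begin{lemma}\label{slave}
There is a constant $C_0=C_0(\Omega,\gamma,\e,M)$ such that the following hold.
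\begin{enumerate}[\rm(i)]
\item $\|\zeta\|_\infty+\|z\|_\infty+\|\zeta^0\|_{W^{1,\infty}}\leq C_0$ for all $t\geq0$.
\item $\int_{t_0}^{t_1}\|z\|_\infty^2dt\leq C_0\big(1+\int_{t_0}^{t_1}\D\,dt\big)$ for $0\leq t_0<t_1$.
\item For each $\xi\in\Omega$ there is a number $\zeta_\xi\in[-C_0,C_0]$, independent of $t$, such that $|\zeta^0(\xi,t)-\zeta_\xi|\leq C_0\int_\Omega|x-\xi|u(x,t)dx$.
\item Let $L\geq0$, $r\leq1$ and $B(\xi,r)\subset\Omega$. If $V(\cdot,t)\geq L+C_0+\gamma(0)\bar u$ in $B(\xi,r)$, then for $\varrho\leq r/2$
\[
\osc_{B(\xi,\varrho)}\zeta(\cdot,t)\leq C_0\big(\varrho^{1/2}+\varrho/r+\omega(L)\big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The bound on $\zeta^0$ follows from $\|w\|_4\leq CM$. Moreover, $\mathcal Gw(\xi)=\int uH_\xi$, where $H_\xi=A^{-1}G(\xi,\cdot)$ is bounded in $C^1(\overline\Omega)$ uniformly in $\xi$. This gives (iii) with $\zeta_\xi=\bar u-MH_\xi(\xi)$. If $\e=0$, then $z=0$ and we are done.

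Let $\e>0$. The equation for $w_t$ gives
\begin{equation}\label{zeq}
\e z_t+Az=\e(p-A^{-1}p).
\end{equation}
Hence $z=e^{-tA/\e}z(0)+\e(q-A^{-1}q)$, where $\e q_t+Aq=p$ and $q(0)=0$. By \eqref{prep}, the first term is bounded in $W^{1,4}\subset C^{1/2}$. For $L\geq0$ let $\Gamma_L(s)=\int_0^s\min\{\gamma,\gamma(L)\}$. This function is concave, of class $C^{1,1}$, and satisfies $s\Gamma_L'(s)\leq\Gamma_L(s)\leq\omega(L)$. Therefore
\[
(\e\partial_t+A)\Gamma_L(v)=\Gamma_L'(v)(u-v)-\Gamma_L''(v)|\nabla v|^2+\Gamma_L(v)\geq\Gamma_L'(v)u.
\]
Split $q=q_1+q_2$ according to $p=\Gamma_L'(v)u+(\gamma(v)-\gamma(L))_+u$. By comparison, $0\leq q_1\leq\Gamma_L(v)\leq\omega(L)$, and $q_2\geq0$. The choice $L=0$ gives $0\leq q\leq\omega(0)$. Thus $A^{-1}q$ is bounded in $W^{1,\infty}$, and (i) follows.

In the situation of (iv), the inequality $V_t\leq\bar p\leq\gamma(0)\bar u$ shows that $v\geq L$ in $B(\xi,r)\times[(t-1)_+,t]$. Extend $q_2$ by zero to negative times. It then solves the homogeneous equation in $B(\xi,r)\times(t-1,t]$ and is bounded by $\omega(0)$. Hence $|\nabla q_2(\cdot,t)|\leq C/r$ in $B(\xi,r/2)$, which proves (iv).

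For (ii), apply Duhamel's formula to \eqref{zeq} from time $t_0$. We have $\|z(t_0)\|_\infty\leq C$ and $\|p\|_2^2\leq\gamma(0)\D$. The norm of $e^{-sA/\e}:L^2\to L^\infty$ is at most $C(1+s^{-1/2})e^{-s/\e}$, which is integrable in $s$. Young's convolution inequality concludes the proof.
\end{proof}

\section{The super-exponential case}
This section is devoted to the proof of Theorem \ref{TH1}. We write $\N h=-\frac1{2\pi}\log|\cdot|*h$ for the logarithmic potential. If $h$ is supported in $B_R$, then $\|\N h\|_{L^\infty(B_R)}\leq C(R)\|h\|_2$.

\subsection{Ellipses and an obstacle problem}
Let $\mathcal P$ be the set of symmetric $2\times2$ matrices $P$ with trace $1$ and $|P-\frac12I|\leq\frac1{100}$ in the operator norm. For $P\in\mathcal P$ put
\[
Q_P(X)=\tfrac12X\cdot PX,\qquad E_P=\{X:\ |PX|^2\leq\det P\}.
\]
The ellipse $E_P$ has area $\pi$, and $B_{0.95}\subset E_P\subset B_{1.05}$. By the classical formula for the interior potential of an ellipse, $\N1_{rE_P}+Q_P$ is constant in $rE_P$ for every $r>0$.

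\begin{lemma}\label{ell}
Let $P\in\mathcal P$, $E=X_0+rE_P$ with $0<r\leq1$, and $Q=Q_P(\cdot-X_0)$.
\begin{enumerate}[\rm(i)]
\item Let $W_E=\N1_E+Q-c_E$, with $c_E$ chosen so that $W_E=0$ in $E$. Then $W_E\geq c\dist(\cdot,E)^2$ in $\mathbb R^2$ for an absolute constant $c>0$.
\item Let $R\geq4$ and $E\subset O\subset B_R$. Let $0\leq y\leq1_{B_R}$, $Z:O\to[0,K]$ and $0<\delta\leq1$. Suppose that each of the quantities
\[
\osc_O(Z-\N y-Q),\qquad\int_OyZ,\qquad\int_{B_R\setminus O}y,\qquad\Big|\int y-|E|\Big|
\]
is at most $\delta$. Then $\|y-1_E\|_1\leq C(R,K)\delta^{1/3}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By scaling we may assume $E=E_P$. Let $\mathfrak g$ be the Green function of $\mathbb R^2\setminus E$ with $\mathfrak g\sim\log|X|$ at infinity, extended by zero. The derivative $\partial_\tau\N1_{\sqrt\tau E}$ is the potential of a measure of mass $\pi$ on $\sqrt\tau\,\partial E$, and it is constant in $\sqrt\tau E$. It therefore equals this constant minus $\frac12\mathfrak g(X/\sqrt\tau)$. Integration in $\tau$ gives
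\[
W_E(X)=\frac12\int_1^\infty\mathfrak g(X/\sqrt\tau)\,d\tau.
\]
Put $n(X)=|PX|/\sqrt{\det P}$. By Hopf's lemma, $\mathfrak g\geq c\log n$ outside $E$, uniformly in $P\in\mathcal P$. Hence $W_E\geq c(n^2-1-2\log n)\geq c(n-1)^2$ there, which proves (i).

(ii) Let $\nu=y1_O-1_E$, so that $|\nu|\leq1$ and $|\int\nu|\leq2\delta$. Since $Z\geq0$ and $W_E=0$ in $E$,
\[
\int\nu(Z-W_E)\leq\delta-\int_OyW_E.
\]
In $O$ we have $Z-W_E=\N\nu+\N(y1_{B_R\setminus O})+c'+O(\delta)$, with a constant $|c'|\leq C$. Next, $\int\nu\,\N(y1_{B_R\setminus O})=\int_{B_R\setminus O}y\,\N\nu=O(\delta)$. The logarithmic energy is non-negative on functions of mean zero. Subtracting a multiple of $1_{B_1}$ from $\nu$, we thus get $\int\nu\N\nu\geq-C\delta$. Altogether $\int_OyW_E\leq C\delta$. By (i), $\int_{B_R\setminus E}y\leq C(h+\delta h^{-2})$ for $0<h\leq1$. Take $h=\delta^{1/3}$ and use the identity $\|y-1_E\|_1=2\int_{B_R\setminus E}y+|E|-\int y$.
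\end{proof}

\subsection{One step of the collapse}
Fix $M>0$, $x_0\in\Omega$ and $r_0>0$ with $\overline{B(x_0,2r_0)}\subset\Omega$. By $\mathrm{(B2)}$ we have $|(\log g')'|\leq C/s$ for large $s$. Therefore, for large $S$,
\begin{equation}\label{greg}
\begin{aligned}
&cg'(S)\leq g'(s)\leq Cg'(S),\quad|g''(s)|\leq Cg'(S)/S&&\text{if }S/2\leq s\leq2S,\\
&g(S)-g(s)\geq cg'(S)(S-s)&&\text{if }0\leq s\leq S.
\end{aligned}
\end{equation}
For small $\lambda>0$ we put
\[
\Lambda=\log\frac1\lambda,\qquad\ell=\log\Lambda,\qquad s_\lambda=\frac{M\Lambda}{2\pi},\qquad k=Mg'(s_\lambda).
\]
Then $\ell^{200}\leq k\leq\Lambda^C$ by $\mathrm{(B1)}$ and $\mathrm{(B2)}$.

We denote by $C_*$ constants that depend only on $\Omega$, $x_0$ and $r_0$. Finitely many of them occur. With $C_*$ larger than all of these, and with $\alpha$ from Lemma \ref{KSlem}, we fix $\theta\in(0,\frac1{10}]$, $C_1$ and $R\geq4$, in this order, such that
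\begin{equation}\label{const}
C_*\theta^\alpha\leq\frac12,\qquad C_1=C_*+1+\frac1{2\pi}\log\frac1\theta,\qquad\frac1{2\pi}\log R\geq C_1+1+\frac{4C_0}M.
\end{equation}
The constants $C$ and $c$ may depend also on $\gamma,\e,M,\theta,C_1,R$, but not on $\lambda$ or on the solution. We always take $\lambda$ small in terms of these constants.

Given $\xi\in B(x_0,r_0)$, we use the variable $X\in\Omega_\lambda=\lambda^{-1}(\Omega-\xi)$, where $x=\xi+\lambda X$. We say that the solution is in the \emph{state} $(\xi,\lambda,P)$ at time $t_0$, with $P\in\mathcal P$, if the functions
\[
\varphi_0(X)=\frac1M\Big(\max_{\overline\Omega}V(\cdot,t_0)-V(\xi+\lambda X,t_0)\Big)\geq0,\qquad y_0=e^{-k\varphi_0}1_{B_R}
\]
satisfy
\begin{align}
&\varphi_0\geq\tfrac1{2\pi}\log(1+|X|)-C_1\quad\text{in }\Omega_\lambda,\tag{S1}\\
&\|k\varphi_0\|_{C^\alpha(B_{1/2})}\leq\Lambda^{-2},\tag{S2}\\
&\|y_0-1_{E_P}\|_1\leq\ell^{-60},\tag{S3}\\
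&\osc_{B_{1/2}}(\N y_0+Q_P)\leq\Lambda^{-1}\ell^{-2}.\tag{S4}
\end{align}
Thus $V$ has a flat top of nearly elliptic shape.

\begin{proposition}\label{step}
There is $\lambda_*>0$ with the following property. Suppose that a solution satisfying \eqref{prep} is in the state $(\xi,\lambda,P)$ at time $t_0$, with $\lambda\leq\lambda_*$ and $|P-\frac12I|\leq\frac1{200}$. Then there are $t_1>t_0$, $\xi'$ and $P'\in\mathcal P$ with
\[
|\xi'-\xi|\leq\lambda,\qquad|P'-P|\leq C\Lambda^{-1}\ell^{-2},\qquad\log(t_1-t_0)=g(s_\lambda)+O(\Lambda+k),
\]
such that $\mathrm{(S1)}$--$\mathrm{(S4)}$ hold at time $t_1$ for $(\xi',\theta\lambda,P')$. Moreover, \eqref{profile} holds on $[t_0,t_1]$ with $\xi$ and $\lambda$ in place of $x_\infty$ and $\lambda(t)$.
\end{proposition}

We prove the proposition through a series of lemmas, all under its hypotheses. For $t\geq t_0$ define
\[
a(t)=\max_{\overline\Omega}V(\cdot,t_0)+\int_{t_0}^t\bar p,\qquad\varphi=\frac{a-V}M,\qquad y=e^{-k\varphi}1_{B_R},\qquad U=\frac{\lambda^2u}M.
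\]
Then $U$ is a probability density on $\Omega_\lambda$. By \eqref{key},
\[
\varphi_t=\lambda^{-2}\gamma(v)U\geq0,\qquad\Delta_X\varphi=U-\lambda^2/|\Omega|.
\]
In particular, $a$ and $\varphi$ are non-decreasing in time, and $y$ is non-increasing. With $\tilde G(X,X')=G(x,x')$ we have
\begin{equation}\label{rep}
\varphi(X)=\frac aM-\int\tilde G(X,X')U(X')dX',\qquad\tilde G=\frac\Lambda{2\pi}-\frac1{2\pi}\log|X-X'|+\tilde h.
\end{equation}
Here $|\tilde h|\leq C_*$ if $|X|\leq r_0/\lambda$ or $|X'|\leq r_0/\lambda$, and $|\nabla_X\tilde h|\leq C_*\lambda$ if $|X|\leq r_0/\lambda$. Since $V\geq0$, condition (S1) at a point with $|X|=r_0/\lambda$ gives
\begin{equation}\label{alow}
a(t)\geq a(t_0)\geq s_\lambda-C.
\end{equation}

We now introduce a new time $\sigma$ by
\[
S(t)=a(t)+\zeta(\xi,t),\qquad\tilde k=Mg'(S),\qquad\sigma(t)=\lambda^{-2}\int_{t_0}^t\tilde k\,\gamma(S)\,dt'.
\]
Note that $\tilde k>0$ by \eqref{alow}. In this time,
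\begin{equation}\label{main}
U=b\,\varphi_\sigma,\qquad b=\tilde k\,e^{g(v)-g(S)},\qquad v=S-M\varphi+\zeta(x,t)-\zeta(\xi,t).
\end{equation}
Put $\sigma_1=\int y_0-\pi\theta^2$, so that $2\leq\sigma_1\leq4$ by (S3). Let $t_1$ be the supremum of the times $t$ for which $\sigma(t)\leq\sigma_1$ and $\int y\geq2\theta^2$. All estimates below refer to $t_0\leq t\leq t_1$.

\begin{lemma}\label{L1}
We have $t_1<\infty$, $\log\frac{d\sigma}{dt}=-g(s_\lambda)+O(\Lambda+k)$, and
\begin{gather}
|a-s_\lambda|+\int U\log(1+|X|)+\sup_{\Omega_\lambda}\Big|\varphi-\frac1{2\pi}\log(1+|X|)\Big|\leq C,\label{rough}\\
\osc_{X\in B_R}\zeta\leq C\lambda^{1/2},\qquad\int_0^{\sigma(t_1)}\|z\|_\infty d\sigma\leq\lambda^{1/2}.\label{zsmall}
\end{gather}
\end{lemma}
\begin{proof}
The set $\Sigma=B_R\cap\{\varphi\leq1\}$ has measure at least $2\theta^2-\pi R^2e^{-k}\geq\theta^2$. Hence the mean of $\log|\cdot-X'|$ over $\Sigma$ is at least $\log(1+|X'|)-C$. Averaging \eqref{rep} over $\Sigma$, we get
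\[
\frac aM\leq\frac\Lambda{2\pi}-\frac1{2\pi}\int U\log(1+|X'|)\,dX'+C.
\]
Together with \eqref{alow}, this bounds the first two terms in \eqref{rough}. The lower bound for $\varphi$ follows from (S1) and $\varphi\geq\varphi_0$. For $|X|\leq r_0/\lambda$ the upper bound follows from \eqref{rep} and $|X-X'|\leq(1+|X|)(1+|X'|)$. For larger $|X|$ it follows from $\varphi\leq a/M$.

Now $S=s_\lambda+O(1)$, and \eqref{greg} gives the formula for $d\sigma/dt$. In particular $t_1<\infty$. Since $g(s_\lambda)\geq g(0)+ck\Lambda$, we also have $d\sigma/dt\leq\lambda^2$. By \eqref{key} and \eqref{rough},
\[
\int_{t_0}^{t_1}\D\,dt\leq M(a(t_1)-a(t_0))+\tfrac12Ma(t_0)\leq C\Lambda.
\]
So Lemma \ref{slave}(ii) gives $\int\|z\|_\infty^2d\sigma\leq C\lambda^2\Lambda$, and the second part of \eqref{zsmall} follows.

Finally, $V\geq s_\lambda/2-C$ in $B(\xi,\lambda^{1/2})$ by \eqref{rough}. Apply Lemma \ref{slave}(iv) with $r=\lambda^{1/2}$, $\varrho=R\lambda$ and $L=s_\lambda/2-C$. Here $\omega(L)\leq\lambda$, because $g'\to\infty$.
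\end{proof}

By \eqref{rough} and Lemma \ref{slave}(i), the last assertion of Proposition \ref{step} holds. Next, we derive an approximate conservation law. Put
\[
m=\int_0^\sigma U\,d\sigma',\qquad\E=(m+y-y_0)1_{B_R},\qquad\Theta=k\varphi\,e^{-k\varphi/2}1_{B_R}.
\]
Note that $\int m=\sigma$ and $0\leq\Theta\leq1$.

\begin{lemma}\label{L2}
We have $m\leq\Lambda^{-10}|X|^{-4}$ for $|X|\geq R$, and
\begin{equation}\label{err}
\|\E\|_2\leq\frac C\Lambda\Big(\ell^{-100}+\sup_\sigma\|\Theta\|_2\Big)\leq\frac C\Lambda.
\end{equation}
Consequently, $\int y=\int y_0-\sigma+O(\Lambda^{-1})$ and $\sigma(t_1)=\sigma_1$.
\end{lemma}
\begin{proof}
Let $|X|\geq R$. By (S1) and \eqref{const}, we have $M\varphi\geq4C_0$ and $\varphi_0\geq1+\frac1{2\pi}\log(|X|/R)$. Hence $S-v\geq M\varphi/2$, and \eqref{greg} gives $b\leq2ke^{-ck\varphi}$. Integrating $U=b\varphi_\sigma$, we find $m\leq Ce^{-ck\varphi_0}$. This proves the first claim, because $k\geq\ell^{200}$.

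Now let $X\in B_R$, where $\varphi\leq C$. Define
\[
\hat k=Mg'(a+\zeta_\xi),\qquad\delta(t)=|\zeta(\xi,t)-\zeta_\xi|\leq C.
\]
Since $a$ is monotone, \eqref{greg} and \eqref{rough} give
\begin{equation}\label{khat}
|\hat k-k|+\int_0^\sigma|\hat k_\sigma|\,d\sigma'\leq\frac{Ck}\Lambda,\qquad|\tilde k-\hat k|\leq\frac{Ck\delta}\Lambda.
\end{equation}
By Taylor's formula, \eqref{main} and \eqref{zsmall},
\begin{equation}\label{bform}
b=\tilde k\exp\Big(-\tilde k\varphi+O\big(k\varphi^2/\Lambda+k\lambda^{1/2}\big)\Big).
\end{equation}
Thus $b$ and $\hat ke^{-\hat k\varphi}$ are both at most $2ke^{-k\varphi/2}$. In particular $m\leq4$. Where $k\varphi\leq\ell^2$, the same formulas give
\[
|b-\hat ke^{-\hat k\varphi}|\leq Cb\,(\ell^{-100}\Lambda^{-1}+\delta).
\]
The range $k\varphi>\ell^2$ contributes at most $Ce^{-\ell^2/2}\leq\Lambda^{-10}$ to $\int ke^{-k\varphi/2}d\varphi$. Therefore
\[
\Big|m-\int_0^\sigma\hat ke^{-\hat k\varphi}\varphi_\sigma\,d\sigma'\Big|\leq C\ell^{-100}\Lambda^{-1}+C\int_0^\sigma\delta U\,d\sigma'.
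\]
The last integral is bounded by $C$ in $B_R$. By Lemma \ref{slave}(iii) and \eqref{zsmall}, its $L^1$ norm is at most
\[
\int_0^\sigma\delta\,d\sigma'\leq\lambda^{1/2}+C\lambda\int|X|m\leq C\lambda^{1/2}.
\]
Its $L^2(B_R)$ norm is thus at most $C\lambda^{1/4}$. On the other hand,
\[
\int_0^\sigma\hat ke^{-\hat k\varphi}\varphi_\sigma\,d\sigma'=\Big[-e^{-\hat k\varphi}\Big]_0^\sigma-\int_0^\sigma\hat k_\sigma\varphi e^{-\hat k\varphi}d\sigma'.
\]
Here $|e^{-\hat k\varphi}-y|\leq C\Theta/\Lambda$ and $\varphi e^{-\hat k\varphi}\leq\Theta/k$. Minkowski's inequality and \eqref{khat} now give \eqref{err}.

The formula for $\int y$ follows from $\int m=\sigma$. It shows that $\int y\geq\pi\theta^2-C/\Lambda>2\theta^2$. Hence $t_1$ is determined by the condition $\sigma=\sigma_1$.
\end{proof}

We pass to the obstacle problem by setting $Z=\int_0^\sigma\varphi\,d\sigma'$. The monotonicity of $\varphi$ gives
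\begin{equation}\label{compl}
0\leq Z\leq\sigma\varphi,\qquad\text{and hence}\qquad\int yZ\leq C/k\leq C\ell^{-200}.
\end{equation}
From now on, a subscript $1$ on $\varphi$, $y$, $Z$, $m$, $\Theta$ or $\psi$ denotes the value at $\sigma=\sigma_1$.

\begin{lemma}\label{L3}
We have $\|y_1-1_{\theta E_P}\|_1\leq C\ell^{-10}$. Moreover, for all $\sigma\in[0,\sigma_1]$,
\begin{equation}\label{fine}
\|\Theta\|_2\leq C\ell^{-5/2},\qquad\osc_{B_R}\big(Z-\N(y-y_0)\big)\leq C\Lambda^{-1}\ell^{-5/2}.
\end{equation}
\end{lemma}
\begin{proof}
Integrate \eqref{rep} in $\sigma$. Using $|\nabla_X\tilde h|\leq C_*\lambda$ and the bound for $m$ outside $B_R$, we obtain
\begin{equation}\label{Zosc}
\osc_{B_R}\big(Z-\N(y-y_0)\big)\leq C\|\E\|_2+C\Lambda^{-10}.
\end{equation}
We apply Lemma \ref{ell}(ii) with $O=E_P$ and $E=rE_P$, where $r^2=1-(1-\theta^2)\sigma/\sigma_1$. By (S3),
\[
\osc_{E_P}(\N y_0+Q_P)\leq C\|y_0-1_{E_P}\|_2\leq C\ell^{-30},\qquad\int_{B_R\setminus E_P}y\leq\int_{B_R\setminus E_P}y_0\leq\ell^{-60}.
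\]
Lemma \ref{L2} gives $|\int y-|E||\leq C\ell^{-60}$. In view of \eqref{err}, \eqref{compl} and \eqref{Zosc}, the hypotheses hold with $\delta=C\ell^{-30}$. Hence $\|y-1_E\|_1\leq C\ell^{-10}$ for every $\sigma$.

In $B_R$ we have $\Theta\leq C\min\{1-y,y^{1/4}\}\leq C|y-1_E|^{1/4}$. So H\"older's inequality gives $\|\Theta\|_2\leq C\ell^{-5/2}$. Inserting this into \eqref{err} and \eqref{Zosc} completes the proof.
\end{proof}

The factor $\ell^{-5/2}$ in \eqref{fine} is the gain mentioned in the introduction. We now turn to pointwise estimates at the end of the step, first outside the new plateau.

\begin{lemma}\label{L4}
We have $\varphi_1\geq c$ in $\Omega_\lambda\setminus B_{2\theta}$, and $\varphi_1\geq\frac1{2\pi}\log(1+|X|)-C_*$ in $\Omega_\lambda$.
\end{lemma}
\begin{proof}
Let $Z_*=W_{\theta E_P}-W_{E_P}$, which equals $\N(1_{\theta E_P}-1_{E_P})$ up to a constant. By Lemma \ref{ell}(i), $Z_*\geq c$ in $E_P\setminus B_{2\theta}$. Outside $E_P$ the function $Z_*$ is harmonic, and it tends to $+\infty$ at infinity. So $Z_*\geq c$ there as well. By Lemma \ref{L3} and (S3), $\osc_{B_R}(Z_1-Z_*)\leq C\ell^{-5}$. Since $Z_1(0)\geq0=Z_*(0)$, we get $4\varphi_1\geq Z_1\geq c/2$ in $B_R\setminus B_{2\theta}$. Outside $B_R$ we have $\varphi_1\geq\varphi_0\geq1$. This proves the first claim.

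For any $X\in\Omega_\lambda$, \eqref{compl} and \eqref{rep} give
\[
\sigma_1\varphi_1(X)\geq Z_1(X)-Z_1(0)=\int\big(\tilde G(0,X')-\tilde G(X,X')\big)m_1(X')\,dX'.
\]
By \eqref{green} and Lemma \ref{L2}, the region $|X'|\geq R$ contributes at least $-C\Lambda^{-9}$, and $\int_{B_R}m_1=\sigma_1+O(\Lambda^{-10})$. Since $\log(1+|X|)\leq C\Lambda$, it follows that
\[
\sigma_1\varphi_1(X)\geq\frac{\sigma_1}{2\pi}\log(1+|X|)+\frac1{2\pi}\int_{B_R}\log\frac{|X-X'|}{(1+|X|)|X'|}\,m_1\,dX'-C_*-C\Lambda^{-9}.
\]
The kernel is bounded in $L^2(B_R)$ uniformly in $X$, and its $L^2(B_2)$ norm is bounded by an absolute constant. Also, $\|m_1-1_{E_P\setminus\theta E_P}\|_{L^2(B_R)}\leq C\ell^{-5}$. Hence the integral is at least $-C_*-C\ell^{-5}$, and the second claim follows for small $\lambda$.
\end{proof}

Next, we show that the interior of the plateau stays flat. Let $\mu=\min\varphi_1$.

\begin{lemma}\label{L5}
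We have $k\varphi_1\leq C\Lambda^{-2}$ in $B_{0.6\theta}$, and
\begin{equation}\label{flat}
\big\|k(\varphi_1(\theta\,\cdot)-\mu)\big\|_{C^\alpha(B_{0.6})}\leq C_*\theta^\alpha\Lambda^{-2}+C\Lambda^{-10}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\psi=k\big(\varphi+\lambda^2|X|^2/(4|\Omega|)\big)$. Then $\Delta\psi=kU\geq0$ and $\psi_\sigma=b^{-1}\Delta\psi$. In $B_R$ the functions $\psi$ and $k\varphi$ differ by $O(k\lambda^2)$ in $C^1$.

We first use an iteration of De Giorgi type. The function $h=(\psi_1-2)_+$ is subharmonic, and $h\leq Ck$ in $B_R$. Where $h>0$ we have $y_1<1/2$. By Lemma \ref{L3}, the set $\{h>0\}\cap B_{0.9\theta}$ therefore has measure at most $C\ell^{-10}$. With $\varrho=C\ell^{-5}$ and $C$ large, the mean value inequality gives
\[
\sup_{B_r}h\leq\tfrac12\sup_{B_{r+\varrho}}h\qquad\text{if }r+\varrho\leq0.9\theta.
\]
Iterating, we obtain $h\leq Ck2^{-c\ell^5}\leq1$ in $B_{0.8\theta}$, because $k\leq e^{C\ell}$. By monotonicity, $\psi\leq3$ in $B_{0.8\theta}\times[0,\sigma_1]$. Then \eqref{bform} shows that $\frac12\leq k/b\leq e^4$ in this cylinder.

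Let $I_0$ be the modified Bessel function. Since $\Delta I_0(\sqrt k|X|)=kI_0(\sqrt k|X|)$, the function
\[
\sup_{B_{0.8\theta}}\psi(\cdot,0)+3\exp(e^4\sigma)\frac{I_0(\sqrt k|X|)}{I_0(0.8\,\theta\sqrt k)}
\]
is a supersolution in the cylinder, and it dominates $\psi$ on the parabolic boundary. In $B_{0.7\theta}$ its second term is at most $Ce^{-c\sqrt k}\leq\Lambda^{-10}$. Together with $\psi\geq\psi(\cdot,0)$ and (S2), this gives
\begin{equation}\label{oscpsi}
|\psi-k\varphi_0(0)|\leq\theta^\alpha\Lambda^{-2}+C\Lambda^{-10}\qquad\text{in }B_{0.7\theta}\times[0,\sigma_1].
\end{equation}
In particular, the first claim holds.

In the variables $Y=X/\theta$ and $\tau=\sigma/(k\theta^2)\leq1$ we have $\psi_\tau=(k/b)\Delta_Y\psi$. The initial H\"older seminorm in $Y$ is at most $2\theta^\alpha\Lambda^{-2}$. Lemma \ref{KSlem} and \eqref{oscpsi} thus bound the seminorm in \eqref{flat}. Finally, by Lemma \ref{L4} and the first claim, $\varphi_1$ attains its minimum in $B_{2\theta}$. Hence $k\mu\geq\inf_{B_{2\theta}}k\varphi_0\geq k\varphi_0(0)-(2\theta)^\alpha\Lambda^{-2}$. With \eqref{oscpsi}, this bounds the supremum norm in \eqref{flat}.
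\end{proof}

It remains to find the new ellipse. Put $\eta=\Lambda^{-1}\ell^{-2}$.

\begin{lemma}\label{L6}
There are $X_0\in\mathbb R^2$ and $P'\in\mathcal P$ with $|X_0|+|P'-P|\leq C_*\eta$ such that, for $Q'=Q_{P'}(\cdot-X_0)$,
\begin{equation}\label{new}
\|y_1-1_{X_0+\theta E_{P'}}\|_1\leq C\ell^{-66},\qquad\osc_{B_{0.6\theta}}(\N y_1+Q')\leq C_*\theta^3\eta+C\Lambda^{-1}\ell^{-5/2}.
\end{equation}
\end{lemma}
\begin{proof}
By (S2), $0\leq1-y_0\leq\Lambda^{-2}$ in $B_{1/2}$. The function
\[
h=\N\big(y_0+(1-y_0)1_{B_{1/2}}\big)+Q_P
\]
is harmonic in $B_{1/2}$, and it differs there from $\N y_0+Q_P$ by $O(\Lambda^{-2})$. So $\osc_{B_{1/2}}h\leq2\eta$ by (S4). Let $T$ be the Taylor polynomial of $h$ of degree two at the origin. The coefficients of $T-h(0)$ are bounded by $C_*\eta$, and $|h-T|\leq C_*\eta|X|^3$ in $B_{1/4}$. Put $P'=P-D^2h(0)$, which has trace one, and $X_0=(P')^{-1}\nabla h(0)$. Then $Q_P-T$ equals $Q'$ up to a constant. Consequently,
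\begin{equation}\label{taylor}
\osc_{B_{1/2}}(\N y_0+Q')\leq C\eta,\qquad\osc_{B_\theta}(\N y_0+Q')\leq C_*\theta^3\eta+C\Lambda^{-2}.
\end{equation}

We apply Lemma \ref{ell}(ii) at $\sigma=\sigma_1$, now with $O=B_{1/2}$ and $E=X_0+\theta E_{P'}$. The oscillation in that lemma is $O(\Lambda^{-1})$ by \eqref{fine} and \eqref{taylor}. We have $\int y_1=\pi\theta^2+O(\Lambda^{-1})$ by Lemma \ref{L2}, and $y_1\leq e^{-ck}$ outside $O$ by Lemma \ref{L4}. With \eqref{compl}, the hypotheses hold for $\delta=C\ell^{-200}$. This gives the first part of \eqref{new}.

For the second part, write
\[
\N y_1+Q'=(\N y_0+Q')+Z_1-\big(Z_1-\N(y_1-y_0)\big).
\]
Use \eqref{taylor}, \eqref{fine}, and the bound $0\leq Z_1\leq4\varphi_1\leq C\Lambda^{-2}$ in $B_{0.6\theta}$ from Lemma \ref{L5}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
The estimate of $t_1-t_0$ follows from Lemma \ref{L1} and $\sigma(t_1)=\sigma_1\in[2,4]$. Put $\xi'=\xi+\lambda X_0$. Let $\Lambda',\ell',k'$ be the quantities associated with $\theta\lambda$. Then $\Lambda'/\Lambda$, $\ell'/\ell$ and $k'/k$ are all $1+O(\Lambda^{-1})$. The functions that define the new state are
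\[
\varphi'(Y)=\varphi_1(X_0+\theta Y)-\mu,\qquad y'=e^{-k'\varphi'}1_{B_R}.
\]
Since $\mu\leq1$ and $1+|X_0+\theta Y|\geq\theta(1+|Y|)$, condition (S1) follows from Lemma \ref{L4} and \eqref{const}. Condition (S2) follows from \eqref{flat} and \eqref{const}.

Let $\tilde y(Y)=y_1(X_0+\theta Y)$. For $|Y|<R$ we have
\[
|y'-\tilde y|\leq Ck\mu+C\Lambda^{-1}\Theta_1(X_0+\theta Y),
\]
and $k\mu\leq C\Lambda^{-2}$. For $|Y|\geq R$ we have $\tilde y\leq e^{-ck}$ by Lemma \ref{L4}, and $\tilde y$ is supported in $B_{2R/\theta}$. By \eqref{fine}, therefore, $\|y'-\tilde y\|_2\leq C\Lambda^{-1}\ell^{-5/2}$. Moreover, $\N\tilde y+Q_{P'}$ equals $\theta^{-2}(\N y_1+Q')(X_0+\theta\,\cdot)$ up to a constant. Thus \eqref{new} gives
\[
\|y'-1_{E_{P'}}\|_1\leq C\ell^{-66},\qquad\osc_{B_{1/2}}(\N y'+Q_{P'})\leq C_*\theta\,\Lambda^{-1}\ell^{-2}+C\Lambda^{-1}\ell^{-5/2}.
\]
Since $C_*\theta\leq\frac12$, conditions (S3) and (S4) follow for small $\lambda$.
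\end{proof}

\subsection{Collapse in infinite time}
\begin{proof}[Proof of Theorem \ref{TH1}]
We first construct data in the state $(x_0,\lambda,\frac12I)$, for any small $\lambda$. Let $U_0$ be a smooth radial probability density supported in $\{1\leq|X|\leq1+\lambda\}$. Put
\[
u_0(x)=M\lambda^{-2}U_0\big((x-x_0)/\lambda\big),\qquad v_0=A^{-1}u_0>0.
\]
Then $\N U_0=-\frac1{2\pi}\log_+|X|+O(\lambda)$, and $\N U_0$ is constant in $B_1$. By \eqref{rep}, $\varphi_0\geq\frac1{2\pi}\log(1+|X|)-C_*$ in $\Omega_\lambda$. So the maximum of $V(\cdot,0)$ is attained at a point with $|X|\leq C$. The gradient bound for $\tilde h$ then gives
\[
\varphi_0=\tfrac1{2\pi}\log_+|X|+O(\lambda)\ \text{ in }B_R,\qquad|\nabla\varphi_0|\leq C\lambda\ \text{ in }B_1.
\]
Hence $y_0=\min\{1,|X|^{-k/2\pi}\}+O(k\lambda)$ in $B_R$. The left sides of (S2) and (S4) are therefore $O(k\lambda)$, and that of (S3) is $O(1/k)$. Thus (S1)--(S4) and \eqref{prep} hold with strict inequalities. For fixed $\lambda$ they persist in a neighborhood of $(u_0,v_0)$ in $\mathcal X_M$.

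Take any data in this neighborhood and put $\lambda_j=\theta^j\lambda$. Then $\Lambda_j=\Lambda+j\log(1/\theta)$, so
\[
\sum_{j\geq0}\lambda_j\leq2\lambda,\qquad\sum_{j\geq0}\Lambda_j^{-1}\ell_j^{-2}\leq C/\ell.
\]
If $\lambda$ is small, Proposition \ref{step} can therefore be applied indefinitely. We obtain times $0=t_0<t_1<\cdots$ and states $(\xi_j,\lambda_j,P_j)$ with $|\xi_j-x_0|\leq2\lambda$ and $|P_j-\frac12I|\leq\frac1{200}$. The points $\xi_j$ converge to some $x_\infty\in\Omega\cap B(x_0,r)$, and $|\xi_j-x_\infty|\leq2\lambda_j$.

Write $s_j=s_{\lambda_j}$. Since $\Lambda_j+k_j=o(s_jg'(s_j))$, Proposition \ref{step} and \eqref{greg} give
\[
\log(t_{j+1}-t_j)=g\big((1+o(1))s_j\big).
\]
In particular $t_j\to\infty$. As $\log j=o(s_j)$ and $s_{j+1}/s_j\to1$, summation gives $g^{-1}(\log t)=(1+o(1))s_j$ for $t_j\leq t\leq t_{j+1}$. Define $\lambda(t)=\lambda_j$ on $[t_j,t_{j+1})$. Then \eqref{profile} follows from the last assertion of Proposition \ref{step}, and the remaining claims follow from \eqref{profile}.
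\end{proof}

\section{The asymptotically exponential case}
In this section we prove Theorem \ref{TH2}. We assume that $g'\to\chi\in(0,\infty)$, that $4\pi<\chi M<8\pi$, and that \eqref{prep} holds. Let $F(s)=1+\int_0^se^g$. Then $F'/F\to\chi$, and $F'/F$ lies between two positive constants. For a parameter $\kappa\in(\chi/2,\chi)$ define
\[
\F=\int_\Omega F(V),\qquad\LL=\frac M\kappa\log\F-\frac12\|\nabla V\|_2^2,\qquad\rho=\frac{MF'(V)}{\kappa\F},\qquad\RR=\int_\Omega\gamma(v)\rho^2.
\]
If $\LL\to\infty$, then $\F\to\infty$ and $\int\rho-M\chi/\kappa\to0$. Since $g'$ and $\zeta$ are bounded,
\begin{equation}\label{weight}
\gamma(v)=\mathfrak a\,\gamma(V)=\frac{M\mathfrak a}{\kappa\F\rho},\qquad\text{where }\ C^{-1}\leq\mathfrak a=e^{g(V)-g(v)}\leq C.
\end{equation}
In particular $\RR\leq C/\F$. By \eqref{key} and Young's inequality,
\begin{equation}\label{dL}
\frac{d\LL}{dt}=\bar p\Big(\int_\Omega\rho-M\Big)+\int_\Omega\gamma(v)u(u-\rho)\geq\bar p\Big(\int_\Omega\rho-M\Big)+\frac12(\D-\RR).
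\end{equation}
The main point is that $\D$ exceeds $\RR$ when $\LL$ is large.

\begin{lemma}\label{gap}
There is $\delta\in(0,\min\{1,\chi/2\})$, depending only on $\Omega,\gamma,\e,M$, such that $\D\geq(1+\delta)\RR$ whenever $\chi-\delta\leq\kappa<\chi$, $\LL\geq1/\delta$ and $\|z\|_\infty\leq\delta$.
\end{lemma}
\begin{proof}
Otherwise there is a sequence of solutions and times along which $\kappa_n\to\chi$, $\LL_n\to\infty$, $\|z_n\|_\infty\to0$ and $\D_n\leq(1+o(1))\RR_n$. Then $\F_n\to\infty$ and $\int\rho_n\to M$. We pass to subsequences freely.

\emph{Step 1: $\rho_n\rightharpoonup M\delta_{x_*}$ for some $x_*\in\overline\Omega$.} We use the localization argument of \cite{CL2}. Suppose that the support of the weak limit contains two points. Take cut-off functions $0\leq\vartheta_1,\vartheta_2\leq1$ with disjoint supports, equal to one near the respective points. For every $\eta>0$ we then have $\F_n\leq C_\eta\int e^{(\chi+\eta)\vartheta_iV_n}$ for $i=1,2$. Since $\|V_n\|_2\leq C$, Lemma \ref{MT}(i) gives
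\[
2\log\F_n\leq\frac{(\chi+\eta)^2(1+\eta)}{8\pi}\|\nabla V_n\|_2^2+C_\eta.
\]
As $\chi M<8\pi$, this bounds $\LL_n$ from above if $\eta$ is small, which is a contradiction.

\emph{Step 2: $\int(u_n-\rho_n)^2/\rho_n\to0$.} By \eqref{weight},
\[
\int\mathfrak a_nu_n^2/\rho_n\leq(1+o(1))\int\mathfrak a_n\rho_n\leq C.
\]
For each $L$ we have $\int_{\{V_n\leq L\}}\rho_n\to0$. The functions $\zeta_n^0$ are uniformly Lipschitz, and we may assume that $\zeta_n^0(x_*)\to\zeta_*$. Since $g'\to\chi$ and $z_n\to0$, Step 1 gives $\int(\mathfrak a_n-\mathfrak a_*)^2\rho_n\to0$, where $\mathfrak a_*=e^{-\chi\zeta_*}$. By the Cauchy--Schwarz inequality, both $\int\mathfrak a_n\rho_n$ and $\int\mathfrak a_nu_n$ tend to $\mathfrak a_*M$. Expanding the square, we find $\int\mathfrak a_n(u_n-\rho_n)^2/\rho_n\to0$. In particular $\|u_n-\rho_n\|_1\to0$.

\emph{Step 3: blowup.} Steps 3 and 4 follow the scheme of \cite{LS}. Suppose that $x_n\in\overline\Omega$ and $r_n=\rho_n(x_n)^{-1/2}\to0$. Suppose also that, for each $L$, we have $\rho_n\leq2r_n^{-2}$ in $\Omega\cap B(x_n,Lr_n)$ for large $n$. We claim that, along a subsequence,
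\begin{equation}\label{bubble}
d(x_n)\leq Cr_n,\qquad\lim_{L\to\infty}\lim_{n\to\infty}\int_{\Omega\cap B(x_n,Lr_n)}\rho_n=\frac{4\pi}\chi.
\end{equation}
By Step 2, the functions $r_n^2u_n(x_n+r_n\,\cdot)$ are bounded in $L^1$ and locally in $L^2$. By the gradient estimate in \eqref{green}, $V_n(x_n+r_n\,\cdot)-V_n(x_n)$ is locally bounded in $W^{1,4}$, up to the boundary. It therefore converges locally uniformly to some $h$. Since $\rho_n\leq CF'(V_n)$, we have $V_n(x_n)\to\infty$, and so $r_n^2\rho_n(x_n+r_n\,\cdot)\to e^{\chi h}$.

We pass to the limit in the weak form of $-\Delta V_n=u_n-\bar u$. This gives $-\Delta h=e^{\chi h}$ with $\int e^{\chi h}\leq M$, either in the plane or in a half-plane with the Neumann condition. The first case is excluded by Lemma \ref{MT}(ii), because $\chi M<8\pi$. In the second case, reflection gives \eqref{bubble}.

From now on $x_n$ is a maximum point of $V_n$, and hence of $\rho_n$. Then $r_n\to0$ by Step 1, so \eqref{bubble} holds. We also have
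\begin{equation}\label{iso}
|x-x_n|^2\rho_n(x)\leq C\qquad\text{in }\Omega.
\end{equation}
Indeed, otherwise let $x_n'$ maximize the left side and put $r_n'=\rho_n(x_n')^{-1/2}$. Then $r_n\leq r_n'=o(|x_n'-x_n|)$, and \eqref{bubble} applies at $x_n'$ as well. The two balls are disjoint, so $\chi M\geq8\pi$, which is false.

\emph{Step 4: there is no further mass.} Fix $L\geq1$ such that $\int_{\Omega\cap B(x_n,Lr_n)}u_n\geq7\pi/(2\chi)$ for large $n$. Let $\varrho=|x-x_n|\geq2Lr_n$. By \eqref{green} and $d(x_n)\leq Cr_n$,
\[
V_n(x)-V_n(x_n)\leq\frac1\pi\int_\Omega\log\frac{|x_n-x'|+r_n}{|x-x'|}\,u_n(x')\,dx'+C.
\]
The ball $B(x_n,Lr_n)$ contributes at most $-\frac7{2\chi}\log(\varrho/r_n)+C$. In $B(x,\varrho/2)$ we have $\rho_n\leq C\varrho^{-2}$ by \eqref{iso}. This ball therefore contributes at most
\[
\Big(\int_\Omega\frac{u_n^2}{\rho_n}\Big)^{1/2}\Big(\frac C{\varrho^2}\int_{B(x,\varrho/2)}\log^2\frac{2\varrho}{|x-x'|}\,dx'\Big)^{1/2}\leq C.
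\]
Elsewhere the logarithm is at most $\log5$. Since $g(s')-g(s)\geq\frac67\chi(s'-s)-C$ for $s'\geq s\geq0$, we conclude that $\rho_n(x)\leq Cr_n\varrho^{-3}$. Together with \eqref{bubble}, this gives $M=\lim\int\rho_n=4\pi/\chi$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH2}]
Fix $\kappa\in[\chi-\delta,\chi)$ with $\kappa M>4\pi$. Choose $L_0\geq1/\delta$ so large that $\LL\geq L_0$ implies $\int\rho\geq M$ and $\RR\leq\delta^3/(4C_0)$. We use \eqref{dL}, together with Lemma \ref{gap} when $\|z\|_\infty\leq\delta$ and with the bound on $\RR$ when $\|z\|_\infty>\delta$. As long as $\LL\geq L_0$, we obtain
\[
\frac{d\LL}{dt}\geq\frac\delta4\D-\frac\delta{8C_0}\|z\|_\infty^2.
\]
By Lemma \ref{slave}(ii), it follows that
\[
\LL(t)\geq\LL(0)-1+\frac\delta8\int_0^t\D.
\]
If $\LL(0)>L_0+1$, this inequality therefore holds for all $t\geq0$.

We claim that then $\F(t)\to\infty$. This is clear if $\int_0^\infty\D=\infty$. Otherwise, the estimate $M^2\leq\D\int1/\gamma(v)\leq C\D\F$ shows that $\int_0^\infty dt/\F<\infty$. Moreover, $\frac{d\F}{dt}\geq-\int F'(V)p\geq-CM$ by \eqref{key} and \eqref{weight}. Hence
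\[
\frac1{\F(t)+CM}\leq\int_{t-1}^t\frac{ds}{\F(s)}\to0,
\]
which proves the claim. So $\|V\|_\infty\to\infty$. The same holds for $u$, since $\|V\|_\infty\leq C\|u\|_\infty$, and for $v$ by Lemma \ref{slave}(i).

The conditions $\LL(0)>L_0+1$ and \eqref{prep} define an open subset of $\mathcal X_M$. It remains to show that this set is not empty. Let $x_0\in\partial\Omega$. Take a continuous $u_0$ of mass $M$, supported in $B(x_0,\lambda)$, with $0\leq u_0\leq C\lambda^{-2}$, and put $v_0=A^{-1}u_0$. By \eqref{green}, $V(\cdot,0)\leq\frac M\pi\log\frac1\lambda+C$ in $\Omega$, and $V(\cdot,0)\geq\frac M\pi\log\frac1\lambda-C$ in $\Omega\cap B(x_0,\lambda)$. Since $F(s)\geq ce^{\kappa s}$, we deduce with \eqref{key} that
\[
\LL(0)\geq\Big(\frac{M^2}\pi-\frac{2M}\kappa-\frac{M^2}{2\pi}\Big)\log\frac1\lambda-C=\frac M{2\pi}\Big(M-\frac{4\pi}\kappa\Big)\log\frac1\lambda-C.
\]
This exceeds $L_0+1$ for small $\lambda$, and the proof is complete.
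\end{proof}

\end{document}
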